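\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\b{\mathbb }
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bessel convolutions on matrix cones:\\
A short classification of the automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler's Bessel convolutions turn the cones of positive semidefinite
$q\times q$-matrices over $\b R,\b C,\b H$ into commutative hypergroups.
Their automorphisms were determined by Voit over $\b R$ and $\b C$.
We give a short proof of his theorem from the defining formula and linear
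algebra. After all matrices have been squared, the supports of the
convolution products determine the order and the dilations of the cone,
and a bijection which respects both is linear. The argument also settles
the quaternionic case: the group conjectured by Voit is the full
automorphism group for $q\ne2$, and has index two in it for $q=2$.
\end{abstract}

\section{Introduction}

In \cite{R}, R\"osler constructed a family of commutative hypergroups
$X_{q,\mu}$ on the cone $\Pi_q$ of positive semidefinite
$q\times q$-matrices over $\b F=\b R,\b C,\b H$. The parameter $\mu$ is
real with $\mu>d(q-1/2)$, where $d=\dim_{\b R}\b F$. For $\mu=pd/2$ with
an integer $p$, the convolution describes the addition of independent
radial random $p\times q$-matrices. Voit \cite{V} found that these
hypergroups have many automorphisms, and Hazod \cite{Ha} later used them
to study limit laws of normalized random walks. We refer to \cite{RV} for
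a survey of the surrounding theory. The subject of this note is the
classification of the automorphisms.

It is instructive to look at $q=1$ first. Here $\Pi_1=[0,\infty[$, and
$\delta_r*\delta_s$ has the support $[\,|r-s|,r+s]$. An automorphism is
increasing, so it respects the right end points of these intervals. It is
therefore additive, and hence a dilation. This result is credited to
Zeuner in \cite[Lemma 4.10]{V}.

In higher rank the dilations are replaced by the maps
$$T_a(r):=\sqrt{ar^2a^*}\qquad(a\in GL(q,\b F),\ r\in\Pi_q).$$
By \cite[Theorems 4.8 and 4.9]{V}, there are no further automorphisms for
$\b F=\b R$, while for $\b F=\b C$ one has to adjoin the transposition
$\tau$. The case $\b F=\b H$ is left there as a conjecture. (All references
to \cite{V} are to the arXiv version of March 2006.) Voit's proof is the
only one known to us. It starts from the classification of the
subhypergroups, and treats diagonal matrices by means of the dual
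hypergroup and the expansion of the matrix Bessel functions. It then
settles $q=2$ by explicit computations, separately for $\b R$ and $\b C$,
and reaches general $q$ through a factorization of the unitary group.

The proof below needs none of these steps and works for all $q$ at once.
Given an automorphism $T$, we consider $F(x):=T(\sqrt x)^2$ and argue as
follows.
\begin{enumerate}\itemsep=-1pt
\item[(1)] In the variable $x=r^2$, the product of $x$ with itself has the
order interval $[0,4x]$ as its support. So $F$ is an order automorphism,
and the end point argument for $q=1$ shows that $F$ is homogeneous.
\item[(2)] A homogeneous order automorphism is subadditive. So is its
inverse, and hence it is additive.
\item[(3)] A linear automorphism of $\Pi_q$ can be read off from the
matrices of rank one.
\end{enumerate}
Apart from the definition of $X_{q,\mu}$, only elementary matrix theory is
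used. The three steps are also valid over $\b H$, where they lead to a
proof of Voit's conjecture for $q\ne2$ and to an additional automorphism
for $q=2$.

Step (1) builds on the support computation in \cite[Lemma 4.4]{V}. The
conclusions of (2) and (3) are known, and we prove them in full so that no
part of the work is left to a citation. The linearity of homogeneous order
isomorphisms of cones goes back to Rothaus \cite{Ro} and to Noll and
Sch\"affer \cite{NS}; see \cite{M} for operator cones and \cite{LGI} for
the history. Walsh \cite[Theorem 4.8]{W} has a proof which recovers linear
functionals from the order by means of horofunctions, and another proof is
given in \cite[Theorem 4.9]{RT}. Our subadditivity argument is an
elementary variant of Walsh's idea. For (3), see Schneider \cite{S} and,
over $\b H$, Orlitzky \cite{O}. Our way of normalizing phases there is the
usual one from proofs of Wigner's theorem, as in Bargmann \cite{B}. What
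this note adds is the reduction of the hypergroup problem to the order
structure, the resulting short proof, and the quaternionic classification.

Section 2 fixes the notation. Steps (2) and (3), which do not involve
hypergroups, are carried out in Section 3. Section 4 contains step (1) and
the proof of Voit's theorem, and Section 5 deals with the quaternions.

\section{Matrix Bessel hypergroups}

\subsection{The convolution}

Let $M_q$ be the space of $q\times q$-matrices over $\b F$, let $H_q$ be
the real subspace of Hermitian matrices, and let $U_q\subset GL(q)$ be the
unitary and the general linear group over $\b F$. The standard basis of
column vectors is $e_1,\ldots,e_q$. For $x,y\in H_q$ we write $x\le y$ if
$y-x\in\Pi_q$, and $[x,y]:=\{z\in H_q: x\le z\le y\}$. The transposition
$\tau(x):=x^t$ acts on $H_q$ by conjugating all entries.

Throughout, $\rho:=d(q-\frac12)+1$ and $\mu>\rho-1$. Let $D_q\subset M_q$
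be the open unit ball of the operator norm. Let $m$ be the probability
measure on $D_q$ whose Lebesgue density is proportional to
$\Delta(I-vv^*)^{\mu-\rho}$, where $\Delta$ is the product of the
eigenvalues. The hypergroup $X_{q,\mu}$ of \cite{R} is the space $\Pi_q$
with the identity as involution and with the convolution
\begin{equation}\label{conv}
(\delta_r*\delta_s)(f)=\int_{D_q}
f\bigl(\sqrt{r^2+s^2+svr+rv^*s}\,\bigr)\,dm(v).
\end{equation}
Its automorphism group $\Aut(X_{q,\mu})$ consists of the homeomorphisms
$T$ of $\Pi_q$ with $T(\delta_r*\delta_s)=\delta_{T(r)}*\delta_{T(s)}$ for
all $r,s$, where the left side is an image measure.

We use only two evident properties of $m$. Its support in $M_q$ is the
closed ball $\overline{D_q}$. It is invariant under $v\mapsto wvu^*$ for
$u,w\in U_q$ and, if $\b F=\b C$, under $v\mapsto\bar v$.

\subsection{Passing to squares}

For $x,y\in\Pi_q$ let $\nu_{x,y}$ be the image of $m$ under
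\begin{equation}\label{square}
v\longmapsto x+y+\sqrt y\,v\sqrt x+\sqrt x\,v^*\!\sqrt y .
\end{equation}
This is the image of $\delta_{\sqrt x}*\delta_{\sqrt y}$ under the
homeomorphism $r\mapsto r^2$ of $\Pi_q$. Hence the formula
$F(x)=T(\sqrt x)^2$ identifies $\Aut(X_{q,\mu})$ with the group $G$ of all
homeomorphisms $F$ of $\Pi_q$ such that
\begin{equation}\label{defG}
F(\nu_{x,y})=\nu_{F(x),F(y)}\qquad(x,y\in\Pi_q).
\end{equation}
Under this identification $T_a$ becomes the linear map $L_a(x):=axa^*$.
For $\b F=\b C$, the map $\tau$ commutes with squaring and so corresponds
to itself.

\section{Some results about the cone}

A bijection $F$ of $\Pi_q$ is an \emph{order automorphism} if $x\le y$ is
equivalent to $F(x)\le F(y)$. It is \emph{homogeneous} if $F(cx)=cF(x)$
for all $c>0$ and $x\in\Pi_q$. We begin by expressing the values of a
quadratic form in terms of the order.

\begin{lemma}\label{dominate}
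Let $\xi\in\b F^q$ be a unit vector and $p_t:=\xi\xi^*+t(I-\xi\xi^*)$.
If $x\in\Pi_q$ and $c>\xi^*x\xi$, then $x\le cp_t$ for all large $t$.
\end{lemma}

\begin{proof}
After a unitary change of basis, $\xi=e_1$ and
$x=\left(\begin{smallmatrix}x_{11}&\eta^*\\ \eta&x'\end{smallmatrix}\right)$.
The upper left entry $c-x_{11}$ of $cp_t-x$ is positive, and its Schur
complement $ctI-x'-\eta\eta^*/(c-x_{11})$ is positive definite for large
$t$.
\end{proof}

\begin{proposition}\label{additive}
Every homogeneous order automorphism $F$ of $\Pi_q$ extends to an
$\b R$-linear bijection of $H_q$.
\end{proposition}

\begin{proof}
Let $x_1,x_2\in\Pi_q$, let $\xi$ be a unit vector, and let
$c_i>\xi^*F(x_i)\xi$ for $i=1,2$. By Lemma \ref{dominate} there is $t>0$
with $F(x_i)\le c_ip_t$, that is $x_i\le c_iF^{-1}(p_t)$, for both $i$.
Adding the last two inequalities and applying $F$ gives
$$F(x_1+x_2)\le(c_1+c_2)p_t,\qquad\text{so that}\qquad
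\xi^*F(x_1+x_2)\xi\le c_1+c_2 .$$
As $c_1,c_2$ and $\xi$ were arbitrary, $F(x_1+x_2)\le F(x_1)+F(x_2)$.
The same reasoning applies to $F^{-1}$. Therefore
$$x_1+x_2\le F^{-1}\bigl(F(x_1)+F(x_2)\bigr)\le x_1+x_2 ,$$
and $F$ is additive. Now $x-y\mapsto F(x)-F(y)$ is a well-defined linear
map of $H_q=\Pi_q-\Pi_q$ onto itself which extends $F$.
\end{proof}

\begin{proposition}\label{linear}
Let $L$ be an $\b R$-linear bijection of $H_q$ with $L(\Pi_q)=\Pi_q$.
Then there are $a\in GL(q)$ and an $\b R$-linear isometry $\theta$ of
$\b F$ with $\theta(1)=1$ such that
$$L(x)=a\,\bigl(\theta(x_{ij})\bigr)_{i,j}\,a^*\qquad(x\in H_q).$$
For $q\ge3$, $\theta$ is moreover multiplicative.
\end{proposition}

\begin{proof}
The matrices $\xi\xi^*$ of rank one are the nonzero points on the extreme
rays of $\Pi_q$, so $L$ permutes them. Write $L(e_ie_i^*)=a_ia_i^*$, and
let $a$ have the columns $a_1,\ldots,a_q$. Then $aa^*=L(I)$ is an interior
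point of $\Pi_q$, and $a$ is invertible. Replacing $L$ by
$L_a^{-1}\circ L$, we may assume that $L$ fixes all diagonal matrices.
Then $x\in\Pi_q$ and $L(x)$ have the same diagonal, because by Lemma
\ref{dominate}
$$x_{ii}=\inf\{y_{ii}:\ y\ge x,\ y\text{ diagonal}\}.$$

For $i<j$ and $b\in\b F$, consider the matrix of rank one with the block
$\left(\begin{smallmatrix}1&b\\ \bar b&|b|^2\end{smallmatrix}\right)$ in
the rows and columns $i,j$ and with zeros elsewhere. Its image has rank
one and the same diagonal. So the image has the same form, with $b$
replaced by a number $\theta_{ij}(b)$ of modulus $|b|$. Subtracting the
diagonal part, we see that $\theta_{ij}$ is an $\b R$-linear isometry of
$\b F$ and that
$$L(x)_{ij}=\theta_{ij}(x_{ij})\qquad(x\in H_q,\ i<j).$$
Replacing $L$ by $L_u\circ L$ with
$u=\diag(1,\theta_{12}(1),\ldots,\theta_{1q}(1))$, we may also assume that
$\theta_{1j}(1)=1$ for all $j>1$. Then $\theta_{1j}$ preserves the
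orthogonal complement of $1$ in $\b F$, and thus commutes with
conjugation. This finishes the proof for $q\le2$.

Let now $1<i<j$. Each $x\in\Pi_q$ of rank one with $x_{11}=1$ satisfies
$x_{ij}=x_{i1}x_{1j}$, and the entries $b=x_{i1}$ and $c=x_{1j}$ can be
prescribed freely. The same relation for $L(x)$ reads
$$\theta_{ij}(bc)=\theta_{1i}(b)\,\theta_{1j}(c)\qquad(b,c\in\b F).$$
The choices $c=1$ and $b=1$ give $\theta_{1i}=\theta_{ij}=\theta_{1j}$.
Hence all these maps are equal to a single multiplicative map $\theta$.
\end{proof}

\section{Automorphisms}

We first check that the expected maps are automorphisms. In
\cite[Proposition 4.3]{V} this is done for the $T_a$ with the help of
characters; the polar decomposition is enough.

\begin{lemma}\label{known}
$L_a\in G$ for all $a\in GL(q)$. For $\b F=\b C$, also $\tau\in G$.
\end{lemma}

\begin{proof}
Write $a\sqrt x=\sqrt{L_a(x)}\,u$ and $a\sqrt y=\sqrt{L_a(y)}\,w$ with
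$u,w\in U_q$. Applying $L_a$ to the matrix in \eqref{square} then amounts
to replacing $(x,y,v)$ by $(L_a(x),L_a(y),wvu^*)$. For $\b F=\b C$,
applying $\tau$ amounts to replacing $(x,y,v)$ by
$(\tau(x),\tau(y),\bar v)$. In both cases \eqref{defG} follows from the
invariance of $m$.
\end{proof}

The converse rests on the following observation.

\begin{lemma}\label{order}
Every $F\in G$ is a homogeneous order automorphism of $\Pi_q$.
\end{lemma}

\begin{proof}
The set $S(x,y):=\supp\nu_{x,y}$ is the image of $\overline{D_q}$ under
\eqref{square}, and by \eqref{defG},
\begin{equation}\label{supports}
F(S(x,y))=S(F(x),F(y)).
\end{equation}
As $v$ runs through $\overline{D_q}$, the matrix $h=(v+v^*)/2$ runs
through $[-I,I]$. For $c>0$ we thus have
\begin{equation}\label{ray}
S(x,c^2x)=\bigl\{\sqrt x\,\bigl((1+c^2)I+2ch\bigr)\sqrt x:\
h\in[-I,I]\bigr\}.
\end{equation}
In particular,
$$S(x,x)=\sqrt x\,[0,4I]\sqrt x=[0,4x].$$
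(The last equality also holds for singular $x$: all elements of $[0,4x]$
vanish on $\ker x$, and $\sqrt x$ is invertible on $(\ker x)^\perp$.)
So $x\le y$ is equivalent to $S(x,x)\subset S(y,y)$, and $F$ is an order
automorphism by \eqref{supports}.

By \eqref{ray}, the set $S(x,n^2x)$ has the greatest element $(n+1)^2x$.
If $F(n^2x)=n^2F(x)$, then $F$ maps this set onto $S(F(x),n^2F(x))$, and
hence $F((n+1)^2x)=(n+1)^2F(x)$. By induction, $F(n^2x)=n^2F(x)$ for all
integers $n\ge1$ and all $x$. Consequently $F(cx)=cF(x)$ whenever $c$ is
the square of a positive rational number. These numbers are dense in
$]0,\infty[$ and $F$ is monotone, so the identity holds for all $c>0$.
\end{proof}

We now obtain \cite[Theorems 4.8 and 4.9]{V}.

\begin{theorem}\label{main}
Let $q\ge1$ and $\mu>\rho-1$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] For $\b F=\b R$,
$\ \Aut(X_{q,\mu})=\{T_a:\ a\in GL(q,\b R)\}$.
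\item[\rm(2)] For $\b F=\b C$,
$\ \Aut(X_{q,\mu})=\{\sigma\circ T_a:\ a\in GL(q,\b C),\
\sigma\in\{Id,\tau\}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed maps are automorphisms by Lemma \ref{known}. Conversely, each
$F\in G$ is linear by Lemma \ref{order} and Proposition \ref{additive},
and so has the form given in Proposition \ref{linear}. A linear isometry
of $\b R$ which fixes $1$ is the identity, and one of $\b C$ is the
identity or the conjugation. Thus $F=L_a$, or else $\b F=\b C$ and
$F=L_a\circ\tau=\tau\circ L_{\bar a}$.
\end{proof}

\begin{remark}
(1) The proof of Lemma \ref{order} uses only that $F$ is a bijection with
\eqref{supports}. So every bijection $T$ of $\Pi_q$ with
$T(\supp(\delta_r*\delta_s))=\supp(\delta_{T(r)}*\delta_{T(s)})$ for all
$r,s$ is one of the maps in Theorem \ref{main}. Not even measurability
has to be assumed.

(2) Formula \eqref{ray} corresponds to \cite[Lemma 4.4]{V}. The
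inequalities which describe the support are stated there for the matrices
themselves. In general they have to be read for their squares, since
squaring is not monotone for $q\ge2$.
\end{remark}

\section{The quaternionic case}

Let $\b F=\b H$. At the end of \cite[Section 4]{V} it is conjectured that
$\Aut(X_{q,\mu})$ is generated by the $T_a$ and a group of $24$ algebra
automorphisms of $\b H$ acting on the matrix entries. Each of the latter
has the form $b\mapsto ub\bar u$ with $|u|=1$, and so acts as $T_{uI}$.
The conjecture therefore says that the $T_a$ are the only automorphisms.
This is true with one exception.

\begin{theorem}\label{quaternion}
Let $\b F=\b H$ and $\mu>\rho-1$. For $q\ne2$,
$$\Aut(X_{q,\mu})=\{T_a:\ a\in GL(q,\b H)\}.$$
For $q=2$, the $T_a$ form a subgroup of index two in $\Aut(X_{2,\mu})$,
and the other coset contains $\tau$.
\end{theorem}

\begin{proof}
As before, each $F\in G$ has the form given in Proposition \ref{linear}.
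The linear isometries of $\b H$ which fix $1$ are the maps
$b\mapsto ub\bar u$ and $b\mapsto u\bar b\bar u$ with $|u|=1$. Those of
the second kind are not multiplicative, and for $q=1$ the map $\theta$
plays no role. Together with Lemma \ref{known}, this settles $q\ne2$. It
also shows that for $q=2$ each linear automorphism of the cone is of the
form $L_a$ or $L_a\circ\tau$.

Let $q=2$, and write the elements of $H_2$ as
$z=\left(\begin{smallmatrix}\alpha&b\\ \bar b&\gamma\end{smallmatrix}\right)$.
The map $\tau$ replaces $b$ by $\bar b$. It commutes with squaring, as
$z^2$ has the entries $\alpha^2+|b|^2$, $(\alpha+\gamma)b$ and
$\gamma^2+|b|^2$. Hence $\tau$ preserves $\Pi_2$ and corresponds to itself
when we pass to squares. Its determinant on $H_2$ is $-1$, whereas each
$L_a$ has positive determinant because $GL(2,\b H)$ is connected. It
remains to prove that $\tau\in G$.

Let $x,y\in\Pi_2$ be diagonal. For $|u|=1$, the map $L_{\diag(u,1)}$ fixes
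$x$ and $y$, and thus preserves $\nu_{x,y}$ by Lemma \ref{known}. It
replaces $b$ by $ub$. Averaging over $u$ shows that $\nu_{x,y}$ is a
mixture of uniform distributions on spheres on which $\alpha,\gamma,|b|$
are constant. Hence $\tau$ fixes $\nu_{x,y}$ as well as $x$ and $y$. For
$a\in GL(2)$, the linear automorphism $\tau\circ L_a$ of the cone equals
$L_{a'}$ or $L_{a'}\circ\tau$ for some $a'$. In either case,
$$\tau(\nu_{L_a(x),L_a(y)})=\tau(L_a(\nu_{x,y}))=L_{a'}(\nu_{x,y})
=\nu_{L_{a'}(x),L_{a'}(y)}=\nu_{\tau(L_a(x)),\tau(L_a(y))}.$$
By the spectral theorem, every pair in $\Pi_2\times\Pi_2$ with invertible
first member has the form $(L_a(I),L_a(y))$ with $y$ diagonal. These pairs
are dense, and $\nu_{x,y}$ is weakly continuous in $(x,y)$. So $\tau$
satisfies \eqref{defG}.
\end{proof}

\end{document}
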